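# Global and Outer Automorphism Anomalies of Non-abelian Tensor Multiplets

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the anomaly, local and global, of the six-dimensional (2,0) theory of every ADE type in arbitrary backgrounds for gravity, the R-symmetry and the outer automorphism group. Spacetime need not be spin. The result gives the anomalous phases of charge conjugation and of triality. It also decides which absolute (2,0) theories of simple type have an anomaly-free outer automorphism: they are exactly the $SU(m^2)/\mathbb Z_m$ theories with $m\equiv\pm1$ mod 8. We test the formula by recomputing it in vacua with Weyl group monodromy.

## 1. Introduction

An anomaly polynomial fixes an anomaly only up to a bordism invariant, and it says nothing about finite symmetries. For the (2,0) theories the polynomial is well established. Harvey, Minasian and Moore derived it for the A series [1], Intriligator conjectured its ADE form [2], and that form was confirmed in [3,4,5]. Monnier derived the global gravitational and R-symmetry anomaly of the A series and conjectured it for the D and E series [6,7]. Sheckler showed that the bordism group left open in that work vanishes [8]. These papers do not include the outer automorphism symmetry [9]. Its action on polarizations, and the resulting obstruction to gauging triality, were studied in [10,11], but to our knowledge its anomalous phases have not been computed.

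Here we find the partition function of the seven-dimensional anomaly theory on every closed background for all of these symmetries and for every ADE type. The answer is equation (2.8). It follows from anomaly matching on the tensor branch together with a fact of obstruction theory [12], which implies that the tensor branch sees every such background. Section 2 derives the formula, evaluates it, and classifies the anomaly-free outer automorphisms. Section 3 gives independent checks. Since the (2,0) theories have no rigorous construction, the derivation rests on physical inputs, which are listed in section 2.2.

## 2. The anomaly theory of the (2,0) models

### 2.1. Backgrounds and free fields

Let $\mathfrak g$ be simple and simply laced, with rank $r$, Coxeter number $h$, Cartan subalgebra $\mathfrak h$, root lattice $\Lambda$ and Weyl vector $\rho$. Roots have norm 2, so $(\rho,\rho)=h\dim\mathfrak g/12$. The group $\Gamma=\mathrm{Out}(\mathfrak g)$ permutes the simple roots $\alpha_i$ and fixes $\rho$.

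A background consists of a closed oriented Riemannian 7-manifold $Y$, an $SO(5)$ bundle $N$ with connection, a spin structure on $TY\oplus N$, and a principal $\Gamma$-bundle $P$. The bundle $P$ twists $\Lambda$ and $\mathfrak h$ into local systems $\Lambda_P$ and $\mathfrak h_P$. We want the partition function $Z_{\mathfrak g}(Y)$ of the theory whose boundary carries the (2,0) model. Under a deformation of the metric and connection it changes by $\exp 2\pi i\int_{Y\times[0,1]}I_8$, where [1–5]

$$I_8=r\Big(\tfrac12\hat A\,\mathrm{ch}\,\Delta-\tfrac18L\Big)_8+\frac{h\dim\mathfrak g}{24}\,p_2(N).\tag{2.1}$$

Here $\Delta$ is the rank four spinor bundle of $N$ and $L$ is the Hirzebruch class.

We follow the conventions of [13]. On a manifold with boundary, the Dirac index is $\int\hat A\,\mathrm{ch}-\xi$ and the signature is $\int L-\eta$. The fermions of $r$ free tensor multiplets contribute $\exp\pi i\,\xi(\Delta\otimes\mathfrak h_P)$. This is well defined because $\Delta$ is quaternionic, so the eight-dimensional index is even.

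The self-dual two-forms are boundary modes of a Chern–Simons theory [14]. Its field $\check C=\sum\check C_i\alpha_i$ lies in the differential cohomology group $\check H^4(Y;\Lambda_P)$. Its $\mathbb R/\mathbb Z$-valued action is

$$Q(\check C)=\int_Y\Big(\sum_{\text{nodes}}\check C_i\check C_i-\sum_{\text{edges}}\check C_i\check C_j\Big),\tag{2.2}$$

with sums over the Dynkin diagram. Appendix B defines (2.2) for nontrivial $P$. Writing $\langle\check C,\check C'\rangle=\int_Y(\check C,\check C')$, it also shows that

$$Q(\check C+\check C')=Q(\check C)+Q(\check C')+\langle\check C,\check C'\rangle,\qquad 2Q(\check C)=\langle\check C,\check C\rangle,\qquad Q(v\check x)=\tfrac12(v,v)\int_Y\check x^2.\tag{2.3}$$

In the last identity $\check x$ is untwisted, and $v$ is either $2\rho$ or an integral combination of simple roots fixed by the holonomy of $P$.

With a source $\check X\in\check H^4(Y;\Lambda^*_P)$, the anomaly theory of the two-forms is

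$$Z_\Lambda(\check X)=e^{-2\pi i\,\eta(\mathfrak h_P)/8}\int_{F(\check C)=F(\check X)}d\check C\;e^{2\pi i[\langle\check C,\check X\rangle-Q(\check C)]},\tag{2.4}$$

where $F$ denotes the field strength. The domain is either empty or a torsor for the compact group of flat fields. The positive normalization of the invariant measure will play no role. The function $Z_\Lambda$ is even in $\check X$, and shifting the integration variable by a $\Lambda_P$-valued class $\check B$ gives

$$Z_\Lambda(\check X+\check B)=Z_\Lambda(\check X)\,e^{2\pi i[Q(\check B)+\langle\check B,\check X\rangle]}.\tag{2.5}$$

### 2.2. The anomaly formula

Suppose first that $N=N_4\oplus\mathbb R s$, where $s$ is a covariantly constant unit section. The background then preserves the vacuum $\phi\propto s\otimes\rho$, in which all strings have nonzero tension. We use three standard physical inputs.

1. The anomaly theory can be computed in any vacuum that the background preserves.
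2. In such a generic vacuum the low energy theory consists of $r$ free tensor multiplets with string lattice $\Lambda$. For $\phi\propto s\otimes\rho$, the Green–Schwarz source has field strength $\rho\,e(N_4)$, where $e$ is the Euler form [2,4].
3. The only low energy degrees of freedom on the BPS string of a simple root form its Goldstone multiplet [15].

The second input fixes the source $\check X$ only up to a torsion characteristic class. This class vanishes for trivial $P$, because $H^4(BG;\mathbb Z)$ is torsion-free for a compact connected group $G$. For nontrivial $P$ it would change the answer, so we must determine it. We do so by inflow onto the strings, whose relation to discrete Green–Schwarz couplings is also discussed in [16].

Take a simple root $\alpha$ with stabilizer $\Gamma_\alpha$, and a 3-manifold $U\subset Y$ over which $P$ reduces to $\Gamma_\alpha$. Inserting the string along $U$ shifts $\check X$ by $\alpha\check\delta_U$, where $\check\delta_U$ is Poincaré dual to $U$. By (2.5) and (2.3), the inflow is

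$$\int_U(\alpha,\check X)+\int_Y\check\delta_U^{\,2}.$$

The second term does not involve $P$. The worldsheet anomaly does not involve $P$ either, because $\Gamma_\alpha$ commutes with translations and supercharges and so acts trivially on the Goldstone multiplet. Hence $\int_U(\alpha,\check X)$ is independent of $P$.

Every 3-cycle in the classifying space of these backgrounds is represented by a 3-manifold with a rank four normal bundle. The torsion term in $(\alpha,\check X)$ therefore vanishes. Since $\Gamma$ permutes the basis of fundamental weights of $\Lambda^*$, Shapiro's lemma shows that these components determine $\check X$. Thus $\check X=\rho\,\check e$, where $\check e$ is the Cheeger–Simons Euler class of $N_4$, and

$$Z_{\mathfrak g}(Y)=e^{\pi i\,\xi(\Delta\otimes\mathfrak h_P)}\,Z_\Lambda(\rho\,\check e).\tag{2.6}$$

It might seem that (2.6) covers only special topologies. In fact, on a closed 7-manifold the condition $w_2(N)=w_2(TY)$ forces $N$ to have a nowhere vanishing section (appendix A). Any connection can be deformed to one that preserves this section, and (2.1) gives the resulting change. So (2.6) determines $Z_{\mathfrak g}$ on every background.

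It remains to remove the choice of $s$. Let $\pi:E\to Y$ be the unit sphere bundle of $N$, with vertical tangent bundle $V$. We suppress pullbacks by $\pi$. Choose $\check u\in\check H^4(E)$ with fibre integral one and $\check c\in\check H^4(Y)$ such that

$$\check e(V)=2\check u-\check c.\tag{2.7}$$

This is a differential Euler structure, as in [7]. It exists because a section splits $H^4(E)$ as $H^4(Y)\oplus\mathbb Z$, and half of any remaining three-form discrepancy can be absorbed in $\check u$. We claim that

$$\boxed{\;Z_{\mathfrak g}(Y)=e^{\pi i\,\xi(\Delta\otimes\mathfrak h_P)}\;Z_\Lambda(\rho\,\check c)\;\exp\Big[2\pi i\,\frac{h\dim\mathfrak g}{6}\int_E\check u^2(\check u-\check c)\Big].\;}\tag{2.8}$$

The coefficient $h\dim\mathfrak g/6=\frac12(2\rho,2\rho)$ is an integer because $2\rho\in\Lambda$.

To prove (2.8), first deform the connection on $N$ with $\check c$ held fixed. At the level of forms, $\pi_*e(V)=2$, $\pi_*e(V)^2=0$ and $\pi_*e(V)^3=2p_2(N)$ [17]. Therefore $\pi_*[u^2(u-c)]=\frac14(p_2(N)-c^2)$, and the right side of (2.8) varies according to (2.1). We may thus assume that the connection preserves a section $s$.

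The Poincaré dual $t$ of $s(Y)\subset E$ satisfies $t^2=te$ and $e(V)=2t-e$ in cohomology. It comes from an $SO(4)$-equivariant class on $S^4$. The real $SO(4)$-equivariant cohomology of both $S^4$ and a point vanishes in odd degrees, so natural differential refinements are determined by their classes and field strengths. It follows that there is a refinement $\check t$ with

$$\check e(V)=2\check t-\check e,\qquad \pi_*\check t^{\,k}=\check e^{\,k-1}\quad(k=1,2,3).$$

The difference $\check u-\check t$ has a class and a field strength pulled back from $Y$, and $H^3(E;\mathbb R)=H^3(Y;\mathbb R)$. So $\check u=\check t+\check b$ for some $\check b\in\check H^4(Y)$, and $\check c=\check e+2\check b$. Then

$$\int_E\check u^2(\check u-\check c)=\int_E(\check t+\check b)^2(\check t-\check e-\check b)=-\int_Y\check b(\check b+\check e).\tag{2.9}$$

On the other hand, (2.5) with $\check B=2\rho\,\check b$ gives

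$$Z_\Lambda(\rho\check c)=Z_\Lambda(\rho\check e)\exp\Big[2\pi i\,\frac{h\dim\mathfrak g}{6}\int_Y\check b(\check b+\check e)\Big].$$

The two exponentials cancel, and (2.8) reduces to (2.6). Since $s$ and $(\check u,\check c)$ were chosen independently, the result depends on neither.

For trivial $P$ and $\check c=0$, the factors of (2.8) are those that Monnier derived for the A series and conjectured for the D and E series, with his auxiliary three-form backgrounds set to zero [7]. His general formula retains those backgrounds, which come from subtracting the centre of mass of the fivebranes. We do not compare the two formulas in that generality.

### 2.3. Application 1: Charge conjugation and triality

For $A_{2n}$ we have $\rho\in\Lambda$, so (2.5) removes the source. Let $a\in H^1(Y;\mathbb Z_2)$ classify $P$. Using (B.2) and $Sq^2w_4(N_4)=w_2w_4$, we find

$$Z_{A_{2n}}=e^{\pi i\,\xi(\Delta\otimes\mathfrak h_P)}\,Z_\Lambda(0)\;e^{2\pi i\frac{n(n+1)(2n+1)}6\int_Y\check p_2(N)}\;(-1)^{\frac{n(n+1)}2\int_Y(a^3+a\,w_2(N))\,w_4(N)}.\tag{2.10}$$

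The third factor is the Chern–Simons term of [1] for $2n+1$ fivebranes. The last factor is an additional mixed anomaly between charge conjugation and the R-symmetry. It is present when the number of fivebranes is $\pm3$ mod 8.

Next consider the round lens space $S^7/\mathbb Z_p$, with $p=2$ or $3$ and scalar action on $\mathbb C^4$. Let $\mathcal L$ be its basic flat line bundle and set $\check y=\check c_1(\mathcal L)$. For a flat bundle whose holonomy $g$ has character $\chi$, the fixed point formula [13] gives

$$\xi=\frac1p\sum_{j=1}^{p-1}\frac{\chi(g^j)}{(2\sin\frac{\pi j}p)^4},\qquad\eta=\frac1p\sum_{j=1}^{p-1}\chi(g^j)\cot^4\frac{\pi j}p,\qquad\int\check y^4=-\frac1p.\tag{2.11}$$

The third equation is the first, applied to $(\mathcal L+\mathcal L^{-1}-2)^2$ and read mod 1. For $p=2$ we have chosen one of the two spin structures. The other reverses the sign of $\xi$.

Let $P$ have holonomy $\sigma$, and let $\Lambda_0$ be spanned by the $f$ simple roots that $\sigma$ fixes. The remaining simple roots span a free $\mathbb Z[\mathbb Z_p]$-module, which supports no nonzero flat fields because $H^3(S^7;U(1))=0$. The flat fields are therefore $v\check y^2$ with $v\in\Lambda_0/p\Lambda_0$. If $N_4$ is flat with $\check e=k\check y^2$, then (2.6) becomes, up to a positive factor,

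$$Z_{\mathfrak g}=e^{2\pi i(\xi/2-\eta/8)}\sum_{v\in\Lambda_0/p\Lambda_0}\exp\frac{2\pi i}p\Big[\tfrac12(v,v)-k(v,\rho)\Big].\tag{2.12}$$

Take $N$ trivial and $p=2$. The prefactor is $e^{2\pi if/16}$ and the sum is $G(\Lambda_0)=\sum_v(-1)^{(v,v)/2}$. We need three evaluations:

- The lattice $A_r$ mod 2 is the even weight code of length $r+1$, so $G(A_r)=\mathrm{Re}\,(1+i)^{r+1}$.
- Summing over the two spinor nodes gives $G(D_n)=2G(A_{n-1})$.
- The lattice $E_6$ mod 2 has 36 classes of roots and 27 classes of norm four, so $G(E_6)=1-36+27=-8$.

The fixed subdiagram is empty for $A_{2n}$. It is $A_1$ for $A_{2n-1}$, $A_{n-2}$ for $D_n$, and $A_2$ for $E_6$.

For $p=3$ put $\omega=e^{2\pi i/3}$. Then

$$\frac\xi2-\frac\eta8=\frac{\chi_{\mathfrak h}\,(4\chi_\Delta-1)}{108},\qquad\sum_{j\in\mathbb Z_3}\omega^{j^2-kj}=i\sqrt3\;\omega^{-k^2}.\tag{2.13}$$

For $D_4$ with $N$ trivial we have $\chi_\Delta=4$. Triality has $\chi_{\mathfrak h}=1$ and Gauss sum $i\sqrt3$. The identity has $\chi_{\mathfrak h}=4$ and Gauss sum $(i\sqrt3)^4=9$, found by summing over the three outer nodes first.

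Collecting these results, we obtain:

| Theory | Order of $\sigma$ | $\frac1{2\pi}\arg\,[Z(\sigma)/Z(1)]$ mod 1 |
|---|---|---|
| $A_{2n}$ | 2 | $n(2n+1)/8$ |
| $D_n$, $n\equiv0,1$ mod 4 | 2 | $-1/8$ |
| $E_6$ | 2 | $-1/4$ |
| $D_4$ | 3 | $-1/6$ |

In the remaining cases one of the partition functions vanishes, as can happen for a non-invertible anomaly theory. We have $Z(\sigma)=0$ for $A_{2n-1}$ and $D_{4j+3}$, and $Z(1)=0\ne Z(\sigma)$ for $D_{4j+2}$.

### 2.4. Application 2: Gauging outer automorphisms

An absolute theory is specified by a self-dual lattice $\Lambda'$ with $\Lambda\subset\Lambda'\subset\Lambda^*$, together with a Wu-type structure if $\Lambda'$ is odd [10,18]. Its anomaly theory is invertible, and is obtained by replacing $Z_\Lambda$ with $Z_{\Lambda'}$. We turn off the background for the residual two-form symmetry.

Call a subgroup of $\Gamma$ that preserves $\Lambda'$ *anomaly-free* if the anomaly is independent of its bundle $P$ for all $Y$ and $N$. This is the condition for gauging the subgroup on all gravitational and R-symmetry backgrounds [19]. We will show the following.

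> A nontrivial anomaly-free subgroup exists if and only if $\mathfrak g=A_{m^2-1}$ with $m\equiv\pm1$ mod 8.

The order of $\Lambda^*/\Lambda$ must be a square. With $\Gamma\neq1$, this leaves $D_n$ and $A_{m^2-1}$.

**A mixed anomaly.** Let $\sigma$ have prime order $p$, and place it on $Y=S^4\times S^3/\mathbb Z_p$. Compare trivial $N$ with $N=\mathrm{ad}\,K\oplus\mathbb R^2$, where $K$ is the unit $SU(2)$ instanton on $S^4$. Both have $\check e=0$, so the two-form factors agree for any polarization.

In the second background $\Delta=K\oplus K$, and $K$ has index $\pm1$ on $S^4$. The product formula for eta invariants shows that the phase of $Z(\sigma)/Z(1)$ differs between the two backgrounds by

$$\pm\frac{2\pi}p\sum_{j=1}^{p-1}\frac{r-f}{(2\sin\frac{\pi j}p)^2}=\pm2\pi\,(r-f)\,\frac{p^2-1}{12p}.\tag{2.14}$$

For triality this is $\pm4\pi/3$. For the involutions of $D_n$, and for $A_{m^2-1}$ with $m$ even, we have $r-f\equiv2$ mod 4, and (2.14) is an odd multiple of $\pi/2$. All these cases are anomalous.

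There remains $A_{2n}$ with $2n+1=m^2$ and $m$ odd, so that $4\mid n$. The lattice $\Lambda'$ is unique and even, and contains $\Lambda$ with index $m$. The action extends to it as $Q'(\check C)=Q(m\check C)-n\langle\check C,\check C\rangle$. Equation (2.10) holds with $\Lambda'$ in place of $\Lambda$, and its last factor is trivial. We treat the two other factors that depend on $P$ in turn.

**The two-forms.** Suppose $Y=\partial M$ and $P$ extends over $M$. The Gauss sum in (2.4) then has phase $\exp[-2\pi i\,\mathrm{sign}(M;\Lambda'_P)/8]$. This is Milgram's formula in the form of [20], whose proof uses only Poincaré duality and so applies with local coefficients. By the signature theorem, $Z_{\Lambda'}(0)$ has phase $\exp(-2\pi i\frac r8\int_ML)$, which is independent of $P$. The ratio of the twisted and untwisted phases is therefore a character of $\Omega_7^{SO}(B\mathbb Z_2)$.

The Atiyah–Hirzebruch spectral sequence bounds the order of this group by 8, since the only contributions are $H_7(\mathbb Z)$, $H_3(\Omega_4^{SO})$ and $H_2(\Omega_5^{SO})$. Consider

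$$\mathbb{RP}^7,\qquad\mathbb{RP}^3\times\mathbb{CP}^2,\qquad\big(S^2\times SU(3)/SO(3)\big)/\mathbb Z_2.$$

In the last manifold, $\mathbb Z_2$ acts by the antipodal map and complex conjugation, each of which reverses orientation. The characteristic numbers $a^7$, $a^3w_2^2$ and $a^2w_2w_3$ of these manifolds form the unit matrix, so the three manifolds generate the group.

Each has an orientation-reversing isometry that lifts to $P$, given by a reflection of the sphere, so $\eta=0$. Each has a double cover with torsion-free $H^4$. This implies that $H^4(Y;\Lambda'_P)$ is torsion-free. At odd primes one uses the transfer, and at the prime 2 the lattice $\Lambda'$ agrees with the free $\mathbb Z[\mathbb Z_2]$-module $\Lambda$. The flat fields thus form a torus on which $Q'=0$, and the twisted phase is 1.

The untwisted phase is also 1. Indeed, every oriented 7-manifold bounds, $\int_ML$ is an integer when $\eta=0$, and $8\mid r$. So the two-forms contribute no anomaly on any background.

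**The fermions.** Let $\ell$ be the real line bundle of $P$. Since $\mathfrak h_P=n(1\oplus\ell)$, the whole anomaly of charge conjugation is

$$\exp\big[\pi i\,n\,\xi(\Delta\otimes(\ell-1))\big],\qquad n=\tfrac12(m^2-1).\tag{2.15}$$

On $\mathbb{RP}^7$ with $N$ trivial, (2.11) gives the value $(-1)^{(m^2-1)/8}$. This excludes $m\equiv\pm3$ mod 8.

If $m\equiv\pm1$ mod 8 then $8\mid n$, so it suffices to show that (2.15) is trivial for $n=8$. Pull $\ell$ back by a map $\varphi:Y\to\mathbb{RP}^7$. On $\mathbb{RP}^7$ the real bundle $8\ell\cong T\mathbb{RP}^7\oplus\mathbb R$ is trivial. Let $\Omega$ be the Chern–Simons form of $\mathrm{ch}$ between its two flat connections.

The form $\Omega$ is closed, and hence exact below degree seven. The index theorem on $\mathbb{RP}^7\times[0,1]$ gives $\int\Omega\equiv\xi(8\ell-8)=-\frac12$ mod 1. On $Y\times[0,1]$ the index is even, so

$$\tfrac12\,\xi\big(\Delta\otimes(8\ell-8)\big)\equiv\tfrac12\int_Y\hat A\,\mathrm{ch}\,\Delta\;\varphi^*\Omega=2\deg\varphi\int_{\mathbb{RP}^7}\Omega\equiv0\pmod1.$$

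This completes the classification.

Gauging charge conjugation therefore produces absolute (2,0) theories of rank $48,80,224,288,\dots$, with moduli spaces $(\mathbb R^5\otimes\mathfrak h)/(S_{m^2}\times\mathbb Z_2)$. They are six-dimensional counterparts of the theories with disconnected gauge groups in [21].

## 3. Vacua with Weyl monodromy

A background can preserve more than one vacuum, because $\phi$ need only return to itself up to a Weyl transformation $w$. In such a vacuum the free multiplets have monodromy $w\sigma$. Their eta invariants and Gauss sums then differ in general from those used above, but the total anomaly must agree.

We choose examples on $S^7/\mathbb Z_p$ in which $w\sigma$ fixes no vector of $\mathfrak h$. The twisted $H^4$ then vanishes for both $\Lambda$ and $\Lambda^*$, so the flat source is zero and the sum has the single term $\check C=0$. This second computation uses neither our choice of $Q$ nor the string argument of section 2.2.

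### 3.1. Monodromy of order two

For any $\mathfrak g$, take $Y=\mathbb{RP}^7$, $N=4\ell\oplus\mathbb R$ and $\sigma=-w_0$, where $w_0$ is the longest Weyl element. Here $\chi_\Delta=0$ and $\cot\frac\pi2=0$, so all eta invariants vanish.

Place the expectation value $\rho$ along a copy of $\ell$. The monodromy is $w_0\sigma=-1$, and this vacuum predicts $Z_{\mathfrak g}>0$.

Our formula (2.12), with $k=1$ and $v=\sum v_i\alpha_i$, gives

$$Z_{\mathfrak g}=\sum_{v_i\in\mathbb Z_2}(-1)^{\sum_{\text{edges}}v_iv_j},\tag{3.1}$$

where nodes and edges belong to the fixed subdiagram. That subdiagram is a forest. Summing over a leaf gives a factor 2 and sets its neighbour to zero, while an isolated node just gives a factor 2. By induction (3.1) is positive for every ADE type, as required.

The test is sensitive to both delicate points of the derivation. For $A_{2n-1}$, adding the torsion class $\check y^2$ to the source at the middle node would turn (3.1) into $1-1=0$. For $A_{2n}$, omitting the last factor of (2.10) would give the sign $(-1)^{n(n+1)/2}$.

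### 3.2. Monodromy of order three

Take $\mathfrak g=D_4$ and $Y=S^7/\mathbb Z_3$, with triality holonomy and $N=\mathcal L\oplus\mathcal L^k\oplus\mathbb R$ for $k=0,1$. Then $\chi_\Delta=3k-2$. Equations (2.12) and (2.13) give

$$\frac1{2\pi}\arg Z_{D_4}=\frac{4k-3}{36}+\frac14-\frac k3=\frac{3-4k}{18}.\tag{3.2}$$

For the second vacuum, identify the roots with the 24 Hurwitz units, up to scale. Let $g$ be left multiplication by a unit of order three. Since $1+g+g^2=0$, it fixes no nonzero element of $\Lambda^*/\Lambda$. So either $g$ or $g^{-1}$ has the form $w\sigma$.

No root is orthogonal to a whole eigenspace of $g$, since it would then be orthogonal to the conjugate eigenspace as well. A generic eigenvector, placed along $\mathcal L$, is therefore a vacuum with no tensionless strings. It has $\chi_{\mathfrak h}=-2$, and (2.13) gives

$$\frac1{2\pi}\arg Z_{D_4}=-2\cdot\frac{4k-3}{36}=\frac{3-4k}{18},\tag{3.3}$$

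in agreement with (3.2). A torsion term $\pm\check y^2$ in the source at the central node would spoil the agreement at $k=0$ by $1/3$.

Anomaly matching predicts the same agreement for arbitrary Weyl monodromy on any 7-manifold. We have verified it only in the cases above, and the derivation of (2.8) does not use it.

## Appendix A. Nowhere vanishing sections

Let $N$ be an oriented rank five bundle on a closed oriented 7-manifold $Y$, with $TY\oplus N$ spin. We show that $N$ has a nowhere vanishing section. This is essentially contained in the KO-theoretic obstruction theory of Čadek, Crabb and Salač [12]. We include a proof using the mod 2 index.

A rank $d$ bundle over a finite complex of dimension less than $2(d-1)$ has a nowhere vanishing section if and only if its stable cohomotopy Euler class vanishes [22]. This applies because $7<8$.

By duality, the Euler class is the twisted framed bordism class of the zero locus $\Sigma$ of a generic section. Here $\Sigma$ is a closed surface with normal bundle $N|_\Sigma$. The twist $N-TY$ is spin, and framed and spin bordism agree through degree two. So we must show that $[\Sigma]=0$ in $\Omega_2^{\rm Spin}(Y)$. The spin structure on $\Sigma$ comes from the given one on $T\Sigma\oplus N\oplus N$ and the canonical one on $N\oplus N$.

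By the Atiyah–Hirzebruch spectral sequence, an element of $\Omega_2^{\rm Spin}(Y)$ vanishes if its class in $H_2(Y;\mathbb Z)$ vanishes and its mod 2 Dirac index vanishes after twisting by every real line bundle $\ell$ on $Y$. We check these two conditions.

The homology class of $\Sigma$ is dual to the ordinary Euler class $\beta w_4(N)$, where $\beta$ is the integral Bockstein. The Wu class $w_4(TY)+w_2(TY)^2$ vanishes in dimension seven. Hence $w_4(N)=w_4(TY\oplus N)$, which has the integral lift $\frac12p_1(TY\oplus N)$. So the homology class is zero.

Now remove a tubular neighbourhood of $\Sigma$. On the remainder $N=N_4\oplus\mathbb R$. The boundary is the sphere bundle $E|_\Sigma$, on which $N_4$ is the vertical tangent bundle $V$.

In six dimensions, the chiral Dirac operator coupled to the quaternionic bundle $S^+(N_4)\otimes\ell$ is skew-symmetric, and its mod 2 index is a bordism invariant [23]. This index therefore vanishes on $E|_\Sigma$. Along each $S^4$ fibre the operator is that of the complex $\Omega^0\to\Omega^1\to\Omega^2_+$, whose only harmonic forms are the constants. By multiplicativity, the index on $E|_\Sigma$ equals the mod 2 index on $\Sigma$ twisted by $\ell$. Thus the latter vanishes too.

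## Appendix B. The twisted Chern–Simons action

Each $\Gamma$-orbit of nodes or edges defines a finite cover of the base. The corresponding term of (2.2) is a cup product on that cover, which we push forward by the transfer.

The one exception is the middle edge of $A_{2n}$, whose ends are exchanged. Let $\varpi$ be the double cover and $\tau$ its deck transformation. For this edge we use the multiplicative transfer $\mathcal N$ [24]. It sends integral classes of degree four on the cover to integral classes of degree eight on the base, and satisfies

$$\varpi^*\mathcal Nx=x\,\tau x,\qquad\mathcal N(x+x')=\mathcal Nx+\mathcal Nx'+\varpi_*(x\,\tau x'),\qquad\mathcal N(\varpi^*x)\equiv\sum_ia^{4-i}Sq^ix\ \ (\mathrm{mod}\ 2).\tag{B.1}$$

This defines an integral characteristic class of pairs $(P,C)$. The classifying space of such pairs has no real cohomology in degree seven. The class therefore has a unique natural differential refinement with field strength $\frac12(F,F)$, and $Q$ is its integral. For the same reason, identities between these classes and their field strengths lift to the refinements.

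The first two identities in (2.3) now follow from (B.1) and $\varpi_*\varpi^*=2$. The third is immediate for any invariant $v$ when no exchanged edge contributes. For $A_{2n}$ and $v=2\rho$, it follows from $Q(2\check B)=2\langle\check B,\check B\rangle$ with $\check B=\rho\check x$.

Finally, consider $\mathcal N(\varpi^*x)-x^2$ on $B\mathbb Z_2\times K(\mathbb Z,4)$. It restricts to zero on $K(\mathbb Z,4)$. The group of such classes is killed by 2, so they are determined by their reductions mod 2. Since $Sq^1x=0$, the reduction here is

$$a^4x+a^2Sq^2x+a\,Sq^3x=Sq^1(a^3x+a\,Sq^2x).$$

The class is therefore $\beta(a^3x+a\,Sq^2x)$. The two middle simple roots of $A_{2n}$ occur in $\rho$ with coefficient $n(n+1)/2$, and so

$$Q(\rho\check x)=\frac{n(n+1)(2n+1)}6\int_Y\check x^2+\frac{n(n+1)}4\int_Y\big(a^3x+a\,Sq^2x\big)\pmod1.\tag{B.2}$$
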